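\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\cl}[1]{\overline{#1}}
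\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Id}{Id}

\title[The Kato Square Root Problem without Stopping Times]{From the Laplacian to the Kato Square Root Problem without Stopping Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Egert, Haller-Dintelmann, and Tolksdorf reduces the Kato Square Root Problem for elliptic systems on a rough domain to a regularity property of the fractional powers of the Laplacian. We give a short and elementary proof, which does not presuppose the solution of the problem on $\IR^d$. A Caccioppoli inequality turns the problem into one of approximation by local solutions on ordinary dyadic cubes, and the central Carleson estimate is obtained from a telescoping sum of traces of matrices. One of the hypotheses of the original theorem turns out to be unnecessary.
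\end{abstract}

\maketitle

\section{Introduction}
\label{Sec: Introduction}

\noindent Let
\begin{align*}
 Au = -\sum_{i,j=1}^d \partial_i (a_{i,j} \partial_j u)
\end{align*}
be an elliptic $m \times m$ system with bounded measurable complex coefficients on a domain $\Omega \subseteq \IR^d$, with boundary conditions encoded in a form domain $\rH_0^1(\Omega) \subseteq \V \subseteq \rH^1(\Omega)$. The \emph{Kato Square Root Problem}, which originates in \cite{Kato61, Lions}, is to prove $\dom(\sqrt{A}) = \V$.

On $\IR^d$ this was achieved by Auscher, Hofmann, Lacey, M\textsuperscript{c}Intosh, and Tchamitchian \cite{AHLMT}, see \cite{AHMT} for systems and \cite{Auscher} for the history. Axelsson, Keith, and M\textsuperscript{c}Intosh recast the argument in terms of perturbed Dirac operators and so reached mixed boundary conditions \cite{AKM1, AKM2}. Building on their work and on an idea of M\textsuperscript{c}Intosh \cite{McIntosh}, Egert, Haller-Dintelmann, and Tolksdorf \cite{EHT} proved under weak geometric assumptions that every such system has the square root property, provided that the domain of some power of the Laplacian beyond the square root embeds into the expected Bessel potential space. Their method underlies the later solution on locally uniform domains \cite{BEH}.

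The shortest treatment of rough sets known to us is the second-order approach of Bechtel, Hutcheson, Schmatzler, Tasci, and Wittig \cite{BHSTW}, which is written for the setting of \cite{BEH}; see also \cite{BR} for Robin conditions. It removes the Dirac operators and follows the plan of \cite{AHLMT}. On a rough set this plan requires off-diagonal estimates, a system of dyadic cubes adapted to the set, a principal part approximation with smoothing operators on vector fields, and a local $T(b)$ argument. The last step rests on a decomposition of the space of matrices into narrow cones \cite{HLM}, a stopping time in each cone, and a John--Nirenberg type lemma for Carleson measures.

We prove the theorem of \cite{EHT} without these constructions. There are three steps.
\begin{enumerate}
 \item One Caccioppoli inequality bounds $u - (1+t^2A)^{-1}u$ by the distance from $u$ to local solutions on Euclidean cubes of size comparable to $t$ inside $\Omega$, plus a term from a boundary strip. The resolvent plays no role afterwards.
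 \item The boundary term does not depend on the coefficients. The hypothesis on the Laplacian controls it directly.
 \item In the interior we replace $u$ by affine functions. The distances from linear functions to local solutions satisfy a Carleson condition, because they are dominated by the increments of a bounded quantity along the dyadic tree.
\end{enumerate}
The last observation, Lemma~\ref{Lem: Telescoping}, is the main simplification. It replaces the cones, the stopping time, and the John--Nirenberg lemma by a few lines of linear algebra, also when $\Omega = \IR^d$.

Several ideas are borrowed. The reduction to a quadratic estimate is that of \cite{AHLMT}, and the duality argument goes back to Lions \cite{Lions}. Passing to dyadic averages of the gradient and verifying a Carleson condition on test functions adapted to $A$ is the strategy of Auscher and Tchamitchian \cite{AT}, following Semmes \cite{Semmes}. Lemma~\ref{Lem: Affine} is a variant of Dorronsoro's theorem \cite{Dorronsoro}, and its proof uses an estimate for averages of gradients as in \cite[Lem.~6]{AKM2}. Our test functions are the finite-volume correctors of homogenization theory, and the monotone quantities of that theory \cite{ArKM} suggested looking for a telescoping sum. The proof of Lemma~\ref{Lem: Telescoping} is of Bellman function type, cf.\ \cite{Volberg} and, for matrices, \cite{DPS}; its recursion is a matrix form of the series and parallel laws for electrical networks on trees \cite{LP}. We have not seen it used for a $T(b)$ theorem before.

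Sections~\ref{Sec: Notation} and \ref{Sec: Main results} contain the assumptions and the statements. After two Hilbert space lemmas in Section~\ref{Sec: Calculus}, the main theorem is reduced to a quadratic estimate in Section~\ref{Sec: Proof of main}. The three steps above occupy Sections~\ref{Sec: Localization}, \ref{Sec: Boundary}, and \ref{Sec: Interior}. Apart from the abstract facts on forms and square roots recalled below, we use only textbook results: the Lax--Milgram lemma, Poincar\'e's inequality on cubes, the spectral theorem, Plancherel's theorem, and the dyadic maximal inequality.

\section{Notation and General Assumptions}
\label{Sec: Notation}

\noindent Fix $d \geq 2$, $m \geq 1$, and a non-empty open set $\Omega \subseteq \IR^d$. We write $|E|$ for the Lebesgue measure of a set $E$, $f_E$ for the mean of $f$ over $E$, and $\|f\|_E$ for its norm in $\rL^2(E)$. The subscript is dropped if $E = \Omega$. All inner products are denoted by $\langle \cdot, \cdot \rangle$. Constants $C$ and those implicit in $\lesssim$ and $\simeq$ depend only on $d$, $m$, and the constants in Assumptions~\ref{Ass: Geometry} and \ref{Ass: Ellipticity} and in \eqref{E} below.

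\subsection{Function spaces}

Functions in Sobolev spaces take values in $\IC^m$. Their gradients take values in $\IC^{m \times d}$, which we identify with the Euclidean space $\IC^N$, $N := md$. For $\xi \in \IC^N$ let $p_\xi(x) := \xi x$ be the linear function with gradient $\xi$. Functions in $\rH^1_0$ of an open set are extended by zero. The space $\rH^{s,2}(\Omega)$ consists of the restrictions of functions in the Bessel potential space $\rH^{s,2}(\IR^d)$ and carries the quotient norm.

\subsection{Dyadic cubes}

For an integer $k \geq 0$ let $\QQ_k$ be the partition of $\IR^d$ into the usual half-open dyadic cubes $Q$ of sidelength $\ell(Q) = 2^{-k}$, and put $\QQ := \bigcup_{k \geq 0} \QQ_k$. The \emph{children} of $Q \in \QQ_k$ are the $2^d$ cubes of $\QQ_{k+1}$ that it contains. A sum over $R \subseteq Q$ runs over all dyadic subcubes of $Q$, including $Q$ itself.

\subsection{Geometry and the elliptic operator}

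\begin{assumption}
\label{Ass: Geometry}
The set $\Omega$ and the form domain $\V$ have the following properties.
\begin{enumerate}
 \item[($\Omega$)] $|\Omega \cap B(x,r)| \simeq r^d$ for $x \in \Omega$ and $0 < r \leq 1$.
 \item[($\bd\Omega$)] $\mathrm{m}_{d-1}(\bd \Omega \cap B(x,r)) \simeq r^{d-1}$ for $x \in \bd \Omega$ and $0 < r \leq 1$, where $\mathrm{m}_{d-1}$ is the $(d-1)$-dimensional Hausdorff measure.
 \item[($\V$)] $\V$ is a closed subspace of $\rH^1(\Omega)$ with $\rH_0^1(\Omega) \subseteq \V$ and $\varphi \V \subseteq \V$ for all $\varphi \in \rC_c^\infty(\IR^d; \IC)$, and there is a bounded operator $\fE: \V \to \rH^1(\IR^d)$ with $(\fE u)|_\Omega = u$ for all $u \in \V$.
\end{enumerate}
\end{assumption}

The norm on $\V$ is given by $\|u\|_\V^2 = \|u\|^2 + \|\nabla u\|^2$.

\begin{assumption}
\label{Ass: Ellipticity}
There are $0 < \lambda \leq \Lambda$ such that the coefficient tensor $\fA = (a_{i,j})$ has norm at most $\Lambda$ in $\rL^\infty(\Omega; \mathcal{L}(\IC^N))$ and the form $\fa(u,v) := \int_\Omega \fA \nabla u \cdot \cl{\nabla v}$ on $\V \times \V$ obeys G\aa{}rding's inequality
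\begin{align}
\label{Eq: Garding}
 \Re \fa(u,u) \geq \lambda \|\nabla u\|^2 \qquad (u \in \V).
\end{align}
\end{assumption}

The form $\fa$ is densely defined, closed, and sectorial. Let $A$ be the associated operator in $\rL^2(\Omega; \IC^m)$, so that $\langle Au, v \rangle = \fa(u,v)$ for $u \in \dom(A)$ and $v \in \V$. By \cite[Sec.~VI.2]{Kato}, $A$ is maximal accretive, $\dom(A)$ is dense in $\V$, and $A^*$ is the operator with coefficients $\fA^*$. In particular,
\begin{align*}
 P_t := (1 + t^2 A)^{-1} \qquad (t > 0)
\end{align*}
is a contraction. For $\fA = \Id$ we obtain the self-adjoint operator $-\Delta_\V$, and by \cite[Thm.~VI.2.23]{Kato},
\begin{align}
\label{Eq: Self-adjoint}
 \dom((1-\Delta_\V)^{1/2}) = \V \quad \text{with} \quad \|(1-\Delta_\V)^{1/2} u\| = \|u\|_\V.
\end{align}

\section{Main Results}
\label{Sec: Main results}

\noindent Our goal is the following theorem, the main result of \cite{EHT}.

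\begin{theorem}
\label{Thm: Main}
Suppose that Assumptions~\ref{Ass: Geometry} and \ref{Ass: Ellipticity} hold and that for some $\alpha \in (0,1)$ there is a continuous inclusion
\begin{align}
\label{E}
\tag{E}
 \dom((1-\Delta_\V)^{1/2 + \alpha/2}) \subseteq \rH^{1+\alpha,2}(\Omega).
\end{align}
Then
\begin{align*}
 \dom(\sqrt{A}) = \dom(\sqrt{1+A}) = \V \quad \text{and} \quad \|\sqrt{1+A}\, u\| \simeq \|u\|_\V \qquad (u \in \V).
\end{align*}
\end{theorem}

\begin{remark}
In \cite{EHT} it is assumed in addition that $[\rL^2(\Omega), \V]_\alpha = \rH^{\alpha,2}(\Omega)$. We do not need this. On the other hand, \cite{EHT} obtains Theorem~\ref{Thm: Main} from a theorem on general perturbed Dirac operators, which we neither use nor reprove.
\end{remark}

Theorem~\ref{Thm: Main} will follow from a quadratic estimate for the resolvent.

\begin{theorem}
\label{Thm: Quadratic}
Under the hypotheses of Theorem~\ref{Thm: Main},
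\begin{align*}
 \int_0^\infty \|u - P_t u\|^2 \, \frac{\mathrm{d}t}{t^3} \lesssim \|u\|_\V^2 \qquad (u \in \V).
\end{align*}
\end{theorem}

\section{Functional Calculus}
\label{Sec: Calculus}

\noindent In this section $\|\cdot\|$ is the norm of an arbitrary Hilbert space $\HH$. Let $L$ be maximal accretive in $\HH$. We recall from \cite[Sec.~V.3.11]{Kato} and \cite[Ch.~3 and 7]{Haase} that $\sqrt{L}$ is a closed operator with square $L$ and core $\dom(L)$, that $(\sqrt{L})^* = \sqrt{L^*}$ and $\dom(\sqrt{1+L}) = \dom(\sqrt{L})$, and that
\begin{align}
\label{Eq: Balakrishnan}
 \sqrt{L} u = \frac{2}{\pi} \int_0^\infty L (1+t^2 L)^{-1} u \dd t \qquad (u \in \dom(L)).
\end{align}
The next two lemmas are standard. We include their short proofs.

\begin{lemma}
\label{Lem: Square root}
If $L$ is maximal accretive, then
\begin{align*}
 \|\sqrt{L} u\|^2 \leq \frac{64}{\pi^2} \int_0^\infty \|u - (1+t^2L)^{-1} u\|^2 \, \frac{\mathrm{d}t}{t^3} \qquad (u \in \dom(L)).
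\end{align*}
\end{lemma}

\begin{proof}
Put $J_t := (1+t^2L)^{-1}$ and $T_t := t^2 L J_t^2 = J_t - J_t^2$. For $g \in \HH$ and $w := J_t^2 g$ accretivity gives
\begin{align*}
 -t \frac{\mathrm{d}}{\mathrm{d}t} \|J_t g\|^2 = 4 \Re \langle t^2 L w, w + t^2 L w \rangle \geq 4 \|T_t g\|^2.
\end{align*}
Hence $\int_0^\infty \|T_t g\|^2 \, \frac{\mathrm{d}t}{t} \leq \frac14 \|g\|^2$. The same holds for $T_t^*$, since $L^*$ is maximal accretive.

As $\frac{\mathrm{d}}{\mathrm{d}t}(t J_t^n) = (1-2n) J_t^n + 2n J_t^{n+1}$, the integrals $I_n := \int_0^\infty L J_t^n u \dd t$ satisfy $2n I_{n+1} = (2n-1) I_n$ for $n \geq 1$. So $I_1 = 8(I_2 - I_3)$, and \eqref{Eq: Balakrishnan} becomes
\begin{align*}
 \sqrt{L} u = \frac{16}{\pi} \int_0^\infty T_t (u - J_t u) \, \frac{\mathrm{d}t}{t^2}.
\end{align*}
Pair this with $g$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[Schur estimate]
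\label{Lem: Schur}
Let $S \geq 1$ be self-adjoint and let $\HH_j$, $j \geq 0$, be its spectral subspace for the interval $[2^j, 2^{j+1})$. Let $\nu_k$, $k \geq 0$, be seminorms on $\dom(S)$ that are continuous for the graph norm. If there are $c, \theta > 0$ such that
\begin{align*}
 \nu_k(u) \leq c\, 2^{-\theta |j-k|} \|Su\| \qquad (j,k \geq 0, \, u \in \HH_j),
\end{align*}
then $\sum_k \nu_k(u)^2 \leq C(c,\theta) \|Su\|^2$ for all $u \in \dom(S)$.
\end{lemma}

\begin{proof}
The expansion $u = \sum_j u_j$ with $u_j \in \HH_j$ converges in the graph norm. Thus $\nu_k(u) \leq c \sum_j 2^{-\theta|j-k|} \|S u_j\|$. Now use Young's convolution inequality and $\sum_j \|S u_j\|^2 = \|Su\|^2$.
\end{proof}

\section{The Proof of Theorem~\ref{Thm: Main}}
\label{Sec: Proof of main}

\noindent Here we take Theorem~\ref{Thm: Quadratic} for granted. Let $L := 1+A$. By the resolvent identity the contractions $(1+t^2L)^{-1}$ and $P_t$ differ in norm by at most $\min\{t^2, 2\}$. So Lemma~\ref{Lem: Square root} and Theorem~\ref{Thm: Quadratic} yield $\|\sqrt{L} u\| \lesssim \|u\|_\V$ for $u \in \dom(L)$. Since $\dom(L)$ is dense in $\V$ and $\sqrt{L}$ is closed, $\V \subseteq \dom(\sqrt{L})$ and the estimate holds on $\V$. The same is true for $L^*$, because $\fA^*$ also satisfies Assumption~\ref{Ass: Ellipticity}. Consequently, for $u \in \dom(L)$,
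\begin{align*}
 \min\{1,\lambda\} \|u\|_\V^2 \leq \Re \langle Lu, u \rangle = \Re \langle \sqrt{L} u, \sqrt{L^*} u \rangle \lesssim \|\sqrt{L} u\| \|u\|_\V.
\end{align*}
Thus $\|u\|_\V \lesssim \|\sqrt{L} u\|$ on a core for $\sqrt{L}$. As $\V$ is complete, $\dom(\sqrt{L}) \subseteq \V$ and this estimate extends to $\dom(\sqrt{L})$. Together with $\dom(\sqrt{A}) = \dom(\sqrt{L})$ this proves Theorem~\ref{Thm: Main}. \qed

\section{The Proof of Theorem~\ref{Thm: Quadratic}: Localization}
\label{Sec: Localization}

\noindent For $Q \in \QQ$ let $\hQ$ be the open cube obtained by dilating $Q$ about its center so that
\begin{align}
\label{Eq: delta}
 |\hQ| = (1+\delta)|Q|, \qquad \text{where} \quad \delta := \frac{\lambda^2}{8 \Lambda^2}.
\end{align}
The value of $\delta$ matters only in Lemma~\ref{Lem: Test functions}. Note that $R \subseteq Q$ implies $\widehat{R} \subseteq \hQ$, and that for fixed $k$ no point lies in more than $2^d$ of the cubes $\hQ$, $Q \in \QQ_k$.

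Call $Q$ \emph{interior} if $\hQ \subseteq \Omega$. Let $\II$ be the family of interior cubes and $\II_k := \II \cap \QQ_k$. Dyadic subcubes of interior cubes are interior. If $Q \in \QQ_k$ meets $\Omega$ and is not interior, then $\hQ$ meets $\bd \Omega$, so that $\hQ \cap \Omega$ lies in the strip
\begin{align*}
 \Sigma_k := \{x \in \Omega : \dist(x, \bd \Omega) \leq 2 \sqrt{d}\, 2^{-k}\}.
\end{align*}
For $\Omega = \IR^d$ the strips are empty.

\begin{definition}
For $Q \in \II$ let $\Sol(Q)$ be the space of \emph{local solutions}, that is, of all $h \in \rH^1(\hQ)$ with $\int_{\hQ} \fA \nabla h \cdot \cl{\nabla \phi} = 0$ for every $\phi \in \rH_0^1(\hQ)$. Define seminorms
\begin{align*}
 \beta_Q(u) &:= \ell(Q)^{-1} \inf_{h \in \Sol(Q)} \|u - h\|_{\hQ} && (Q \in \II,\, u \in \rH^1(\hQ)), \\
 b_k(u) &:= \inf_{v \in \V} \big( 2^k \|u-v\| + \|\nabla v\|_{\Sigma_k} \big) && (k \geq 0,\, u \in \V).
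\end{align*}
\end{definition}

\begin{proposition}[Localization]
\label{Prop: Localization}
For all $u \in \V$,
\begin{align}
\label{Eq: Localization}
 \int_0^\infty \|u - P_t u\|^2 \, \frac{\mathrm{d}t}{t^3} \lesssim \|u\|^2 + \sum_{k \geq 0} b_k(u)^2 + \sum_{Q \in \II} \beta_Q(u)^2.
\end{align}
\end{proposition}

\begin{proof}
Let $k \geq 0$, $\ell := 2^{-k}$, $0 < t \leq \ell$, and $v \in \V$. The function $w := v - P_t v \in \V$ equals $t^2 A P_t v$, so that
\begin{align}
\label{Eq: Resolvent equation}
 \langle w, \phi \rangle = t^2 \fa(v-w, \phi) \qquad (\phi \in \V).
\end{align}
Take $Q \in \QQ_k$ that meets $\Omega$ and put $U := \hQ \cap \Omega$. Choose $\chi \in \rC_c^\infty(\hQ; [0,1])$ with $\chi = 1$ on $Q$ and $|\nabla \chi| \lesssim \ell^{-1}$. For $g \in \rH^1(U)$ put $X := \nabla(\chi g)$ and $Y := g \otimes \nabla \chi$. Then $\chi \nabla g = X - Y$ and $\nabla(\chi^2 g) = \chi(X+Y)$. If $\chi g$, extended by zero, belongs to $\V$, then \eqref{Eq: Garding} and Young's inequality give the Caccioppoli estimate
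\begin{align}
\label{Eq: Caccioppoli}
\begin{split}
 \Re \int_U \fA \nabla g \cdot \cl{\nabla(\chi^2 g)}
 &= \Re \int_U \fA (X-Y) \cdot \cl{(X+Y)}
 \geq \frac{\lambda}{2} \|X\|_U^2 - C \|Y\|_U^2 \\
 &\geq \frac{\lambda}{4} \|\nabla(\chi^2 g)\|_U^2 - \frac{C}{\ell^2} \|g\|_U^2.
\end{split}
\end{align}

Suppose that $Q$ is interior. Given $h \in \Sol(Q)$, take $g := v - w - h$. Then $\chi g$ and $\chi^2 g$ lie in $\rH_0^1(\hQ) \subseteq \V$. Test \eqref{Eq: Resolvent equation} with $\phi = \chi^2 g$. Since $h$ is a local solution, $v-w$ can be replaced by $g$ on the right, and \eqref{Eq: Caccioppoli} shows $\Re \langle w, \chi^2 g \rangle \geq -C (t/\ell)^2 \|g\|_U^2$. Hence
\begin{align*}
 \|\chi w\|^2 \leq \|\chi w\| \|v-h\|_U + C (t/\ell)^2 \big(\|v-h\|_U + \|w\|_U\big)^2.
\end{align*}
Using Young's inequality and minimizing over $h$, we find
\begin{align}
\label{Eq: Interior cube}
 \|w\|_Q^2 \lesssim \ell^2 \beta_Q(v)^2 + (t/\ell)^2 \|w\|_U^2.
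\end{align}

If $Q$ is not interior, take $g := w$ and $\phi := \chi^2 w$, which is allowed by ($\V$). Now \eqref{Eq: Resolvent equation} and \eqref{Eq: Caccioppoli} give
\begin{align*}
 \|\chi w\|^2 + \frac{\lambda t^2}{4} \|\nabla \phi\|^2 \leq \Lambda t^2 \|\nabla v\|_U \|\nabla \phi\| + C (t/\ell)^2 \|w\|_U^2,
\end{align*}
and therefore
\begin{align}
\label{Eq: Boundary cube}
 \|w\|_{Q \cap \Omega}^2 \lesssim \ell^2 \|\nabla v\|_U^2 + (t/\ell)^2 \|w\|_U^2.
\end{align}

Add \eqref{Eq: Interior cube} and \eqref{Eq: Boundary cube} over all $Q$. The last terms contribute at most $C (t/\ell)^2 \|w\|^2$, which can be absorbed if $t \leq \eps \ell$ for a small constant $\eps \in (0,1]$. For such $t$,
\begin{align*}
 \ell^{-2} \|v - P_t v\|^2 \lesssim \|\nabla v\|_{\Sigma_k}^2 + \sum_{Q \in \II_k} \beta_Q(v)^2.
\end{align*}
We have $\|u - P_t u\| \leq \|v - P_t v\| + 2\|u-v\|$ and $\beta_Q(v) \leq \beta_Q(u) + \ell^{-1} \|u-v\|_{\hQ}$. Minimizing over $v$ thus leads to
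\begin{align*}
 4^k \|u - P_t u\|^2 \lesssim b_k(u)^2 + \sum_{Q \in \II_k} \beta_Q(u)^2 \qquad (0 < t \leq \eps 2^{-k}).
\end{align*}
To obtain \eqref{Eq: Localization}, use this for $\eps 2^{-k-1} < t \leq \eps 2^{-k}$, $k \geq 0$, and use $\|u - P_t u\| \leq 2\|u\|$ for $t > \eps$.
\end{proof}

It remains to bound the two sums in \eqref{Eq: Localization} by a multiple of $\|u\|_\V^2$.

\section{The Proof of Theorem~\ref{Thm: Quadratic}: Boundary Estimate}
\label{Sec: Boundary}

\noindent The hypotheses ($\Omega$), ($\bd \Omega$), and \eqref{E} are used in this section only. We begin with a routine covering argument.

\begin{lemma}
\label{Lem: Strip}
If $y \in \IR^d$ and $2^{-k} \leq s \leq 1$, then $|\Sigma_k \cap B(y,s)| \lesssim 2^{-k} s^{d-1}$.
\end{lemma}

\begin{proof}
Put $\ell := 2^{-k}$ and $c := 1 + 2\sqrt{d}$, and let $Z$ be a maximal $\ell$-separated subset of $\bd \Omega \cap B(y,cs)$. The balls $B(z, c\ell)$, $z \in Z$, cover $\Sigma_k \cap B(y,s)$, so this set has measure $\lesssim \ell^d \, \#Z$. The sets $\bd \Omega \cap B(z, \ell/2)$ are disjoint and lie in $\bd \Omega \cap B(y,(c+1)s)$, which can be covered by a bounded number of balls of radius $s$ centered on $\bd \Omega$. Hence ($\bd \Omega$) gives $\ell^{d-1} \, \#Z \lesssim s^{d-1}$.
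\end{proof}

\begin{proposition}[Boundary estimate]
\label{Prop: Boundary}
For all $u \in \V$ we have $\sum_{k \geq 0} b_k(u)^2 \lesssim \|u\|_\V^2$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{Lem: Schur} with $S := (1-\Delta_\V)^{1/2}$ and $\nu_k := b_k$, keeping \eqref{Eq: Self-adjoint} in mind. The choices $v = 0$ and $v = u$ show
\begin{align*}
 b_k(u) \leq \min \big\{2^k \|u\|, \|\nabla u\|_{\Sigma_k} \big\}.
\end{align*}
In particular, $b_k$ is continuous. Let $u \in \HH_j$. If $j \geq k$, then $b_k(u) \leq 2^{k-j} \|Su\|$.

Let $j < k$. By \eqref{E}, $u$ has an extension to $\IR^d$ whose norm in $\rH^{1+\alpha,2}(\IR^d)$ is $\lesssim \|S^{1+\alpha} u\| \lesssim 2^{j\alpha} \|Su\|$. If $F$ is the gradient of this extension, then by Plancherel's theorem
\begin{align*}
 \|F(\cdot + z) - F\|_{\IR^d} \lesssim (2^j |z|)^\alpha \|Su\| \qquad (z \in \IR^d).
\end{align*}
Put $s := 2^{-(j+k)/2} \in [2^{-k}, 1]$. For $x \in \Omega$ average $|F(x)|^2 \leq 2|F(y)|^2 + 2|F(y) - F(x)|^2$ over $y \in \Omega \cap B(x,s)$. By ($\Omega$) this gives
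\begin{align*}
 |F(x)|^2 \lesssim \frac{1}{s^d} \int_{\Omega \cap B(x,s)} |\nabla u(y)|^2 \dd y + \frac{1}{s^d} \int_{B(0,s)} |F(x+z) - F(x)|^2 \dd z.
\end{align*}
Integrate over $x \in \Sigma_k$ and use Fubini's theorem and Lemma~\ref{Lem: Strip} to get
\begin{align*}
 b_k(u)^2 \leq \|\nabla u\|_{\Sigma_k}^2 \lesssim \frac{2^{-k}}{s} \|\nabla u\|^2 + (2^j s)^{2\alpha} \|Su\|^2 \leq \big(2^{(j-k)/2} + 2^{\alpha(j-k)}\big) \|Su\|^2.
\end{align*}
So Lemma~\ref{Lem: Schur} applies with $\theta = \alpha/4$.
\end{proof}

\section{The Proof of Theorem~\ref{Thm: Quadratic}: Interior Estimate}
\label{Sec: Interior}

\noindent To estimate $\sum_{Q \in \II} \beta_Q(u)^2$, we replace $u$ on $\hQ$ by an affine function with gradient $(\nabla u)_Q$. The error is measured by the seminorm
\begin{align*}
 \omega_Q(u) := \ell(Q)^{-1} \inf_{c \in \IC^m} \|u - c - p_{(\nabla u)_Q}\|_{\hQ} \qquad (Q \in \QQ,\, u \in \rH^1(\hQ)),
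\end{align*}
which vanishes on affine functions. Since constants are local solutions, the triangle inequality shows
\begin{align}
\label{Eq: Comparison}
 \big| \beta_Q(u) - \beta_Q(p_{(\nabla u)_Q}) \big| \leq \omega_Q(u) \qquad (Q \in \II,\, u \in \rH^1(\hQ)).
\end{align}
Moreover, $\ell(Q) \beta_Q(p_\xi)$ is the norm of the orthogonal projection of $p_\xi$ onto $\Sol(Q)^\perp$ in $\rL^2(\hQ; \IC^m)$. So there are positive semidefinite Hermitian $N \times N$ matrices $M_Q$ with
\begin{align}
\label{Eq: MQ}
 \beta_Q(p_\xi)^2 = |Q| \langle M_Q \xi, \xi \rangle \qquad (Q \in \II,\, \xi \in \IC^N).
\end{align}

\subsection{Approximation by affine functions}

\begin{lemma}
\label{Lem: Affine}
For all $u \in \rH^1(\IR^d)$ we have $\sum_{Q \in \QQ} \omega_Q(u)^2 \lesssim \|u\|_{\rH^1(\IR^d)}^2$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{Lem: Schur} on $\rL^2(\IR^d; \IC^m)$ with $S := (1-\Delta)^{1/2}$ and $\nu_k(u)^2 := \sum_{Q \in \QQ_k} \omega_Q(u)^2$. Let $Q \in \QQ_k$. By Poincar\'e's inequality,
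\begin{align*}
 \omega_Q(u) \lesssim \|\nabla u - (\nabla u)_Q\|_{\hQ} \lesssim \|\nabla u\|_{\hQ},
\end{align*}
so $\nu_k$ is continuous. Let $u \in \HH_j$, which is a smooth function. If $j \leq k$, then Poincar\'e's inequality applied to the middle term gives
\begin{align*}
 \nu_k(u) \lesssim 2^{-k} \|\nabla^2 u\|_{\IR^d} \lesssim 2^{j-k} \|Su\|_{\IR^d}.
\end{align*}

Let $j > k$. Choosing the affine function that vanishes at the center of $Q$, we see
\begin{align*}
 \omega_Q(u)^2 \lesssim 4^k \|u\|_{\hQ}^2 + |Q| |(\nabla u)_Q|^2.
\end{align*}
A smooth function $f$ on an interval $I$ of length $2^{-k}$ satisfies
\begin{align*}
 \frac14 \Big| \int_I f' \Big|^2 \leq \sup_I |f|^2 \leq 2^k \int_I |f|^2 + 2 \int_I |f| |f'|.
\end{align*}
Use this on the segments in $Q$ parallel to each coordinate axis, and use the Cauchy--Schwarz inequality in the other variables, to find
\begin{align*}
 |Q| |(\nabla u)_Q|^2 \lesssim 4^k \int_Q |u|^2 + 2^k \int_Q |u| |\nabla u|.
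\end{align*}
Summation over $Q \in \QQ_k$ gives
\begin{align*}
 \nu_k(u)^2 \lesssim 4^k \|u\|_{\IR^d}^2 + 2^k \|u\|_{\IR^d} \|\nabla u\|_{\IR^d} \lesssim 2^{k-j} \|Su\|_{\IR^d}^2.
\end{align*}
So Lemma~\ref{Lem: Schur} applies with $\theta = 1/2$.
\end{proof}

\subsection{The Carleson condition}

For $Q \in \II$ and $f \in \rL^2(Q; \IC^N)$ define the energy
\begin{align}
\label{Eq: Energy}
 E_Q(f) := \frac{1}{|Q|} \Big( \|f\|_Q^2 + \sum_{R \subseteq Q} |R| \langle M_R f_R, f_R \rangle \Big).
\end{align}
Gradients of local solutions realize every mean value with bounded energy.

\begin{lemma}[Test functions]
\label{Lem: Test functions}
There is a constant $K \lesssim 1$ such that for all $Q \in \II$ and $\xi \in \IC^N$ some $f \in \rL^2(Q; \IC^N)$ satisfies $f_Q = \xi$ and $E_Q(f) \leq K |\xi|^2$.
\end{lemma}

\begin{proof}
Let $\zeta \in \IC^N$. By \eqref{Eq: Garding} and the Lax--Milgram lemma there is a unique $\phi_\zeta \in \rH_0^1(\hQ)$ such that $h_\zeta := p_\zeta + \phi_\zeta$ belongs to $\Sol(Q)$. It depends linearly on $\zeta$, and
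\begin{align*}
 \|\nabla \phi_\zeta\|_{\hQ} \leq \frac{\Lambda}{\lambda} |\hQ|^{1/2} |\zeta| \leq \frac{\Lambda}{\lambda} (2|Q|)^{1/2} |\zeta|.
\end{align*}
Since $\int_{\hQ} \nabla \phi_\zeta = 0$, the Cauchy--Schwarz inequality and \eqref{Eq: delta} yield
\begin{align*}
 |(\nabla h_\zeta)_Q - \zeta| = \frac{1}{|Q|} \Big| \int_{\hQ \setminus Q} \nabla \phi_\zeta \Big| \leq \sqrt{2\delta}\, \frac{\Lambda}{\lambda} |\zeta| = \frac12 |\zeta|.
\end{align*}
So the linear map $\zeta \mapsto (\nabla h_\zeta)_Q$ is invertible, and we can choose $\zeta$ with $(\nabla h_\zeta)_Q = \xi$ and $|\zeta| \leq 2|\xi|$. Put $f := \nabla h_\zeta$. Then $\|f\|_Q^2 \lesssim |Q| |\xi|^2$.

For $R \subseteq Q$ we have $\beta_R(h_\zeta) = 0$, because $\widehat{R} \subseteq \hQ$. Hence \eqref{Eq: Comparison} gives $\beta_R(p_{f_R}) \leq \omega_R(h_\zeta) = \omega_R(\phi_\zeta)$. By \eqref{Eq: MQ}, Lemma~\ref{Lem: Affine}, and Poincar\'e's inequality in $\rH_0^1(\hQ)$, where $\ell(Q) \leq 1$,
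\[
 \sum_{R \subseteq Q} |R| \langle M_R f_R, f_R \rangle \leq \sum_{R \subseteq Q} \omega_R(\phi_\zeta)^2 \lesssim \|\nabla \phi_\zeta\|_{\hQ}^2 \lesssim |Q| |\xi|^2. \qedhere
\]
\end{proof}

The next lemma takes the place of the stopping time argument. The idea is to follow the least energy for a prescribed mean value from one generation of cubes to the next.

\begin{lemma}[Telescoping]
\label{Lem: Telescoping}
Let $M_Q$, $Q \in \II$, be any positive semidefinite Hermitian $N \times N$ matrices, and define $E_Q$ by \eqref{Eq: Energy}. Suppose that for all $Q \in \II$ and $\xi \in \IC^N$ there is $f \in \rL^2(Q; \IC^N)$ with $f_Q = \xi$ and $E_Q(f) \leq K|\xi|^2$. Then
\begin{align}
\label{Eq: Carleson}
 \sum_{R \subseteq Q} |R| \tr M_R \leq N K^2 |Q| \qquad (Q \in \II).
\end{align}
\end{lemma}

\begin{proof}
The hypothesis persists if some of the matrices are replaced by zero. By monotone convergence we may therefore assume that, for some $n$, $M_R = 0$ whenever $\ell(R) \leq 2^{-n}$.

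Put $H_Q := \Id$ for $Q \in \II_n$. For $Q \in \II_k$, $k = n-1, \ldots, 0$, define recursively
\begin{align*}
 G_Q := 2^{-d} \sum_{Q'} H_{Q'}^{-1} \qquad \text{and} \qquad H_Q := M_Q + G_Q^{-1},
\end{align*}
where $Q'$ runs over the children of $Q$. All these matrices are positive definite. We claim that
\begin{align}
\label{Eq: Least energy}
 E_Q(f) \geq \langle H_Q f_Q, f_Q \rangle \qquad (f \in \rL^2(Q; \IC^N)).
\end{align}
For $Q \in \II_n$ this is Jensen's inequality. Suppose that it holds for the children of $Q$. Any positive definite $H$ satisfies $\langle H \zeta, \zeta \rangle \geq 2 \Re \langle \zeta, \eta \rangle - \langle H^{-1} \eta, \eta \rangle$, as one sees by expanding $|H^{1/2} \zeta - H^{-1/2} \eta|^2$. With $\eta := G_Q^{-1} f_Q$ we obtain
\begin{align*}
 E_Q(f) - \langle M_Q f_Q, f_Q \rangle
 &= 2^{-d} \sum_{Q'} E_{Q'}(f)
 \geq 2^{-d} \sum_{Q'} \big( 2 \Re \langle f_{Q'}, \eta \rangle - \langle H_{Q'}^{-1} \eta, \eta \rangle \big) \\
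 &= 2 \Re \langle f_Q, \eta \rangle - \langle G_Q \eta, \eta \rangle
 = \langle G_Q^{-1} f_Q, f_Q \rangle.
\end{align*}
This proves \eqref{Eq: Least energy}. By hypothesis, it follows that $H_Q \leq K \Id$ for all these cubes.

Now let $R \in \II$ with $\ell(R) > 2^{-n}$. From $H_R = M_R + G_R^{-1}$ we compute
\begin{align*}
 H_R G_R H_R = M_R G_R M_R + M_R + H_R \geq M_R + H_R,
\end{align*}
that is, $H_R^{-1} M_R H_R^{-1} \leq G_R - H_R^{-1}$. In an orthonormal eigenbasis of $H_R$ one sees that the trace of the left-hand side is at least $K^{-2} \tr M_R$. Hence
\begin{align*}
 K^{-2} |R| \tr M_R \leq \sum_{R'} |R'| \tr H_{R'}^{-1} - |R| \tr H_R^{-1},
\end{align*}
where $R'$ runs over the children of $R$. If $\ell(Q) > 2^{-n}$, sum over all $R \subseteq Q$ with $\ell(R) > 2^{-n}$. The right-hand side telescopes to $N|Q| - |Q| \tr H_Q^{-1} \leq N|Q|$. For smaller $Q$ there is nothing to prove.
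\end{proof}

\subsection{Conclusion}

\begin{proposition}[Interior estimate]
\label{Prop: Interior}
For all $u \in \V$ we have $\sum_{Q \in \II} \beta_Q(u)^2 \lesssim \|u\|_\V^2$.
\end{proposition}

\begin{proof}
By \eqref{Eq: Comparison} and \eqref{Eq: MQ},
\begin{align*}
 \sum_{Q \in \II} \beta_Q(u)^2 \leq 2 \sum_{Q \in \II} \omega_Q(\fE u)^2 + 2 \sum_{Q \in \II} |(\nabla u)_Q|^2 \, |Q| \tr M_Q.
\end{align*}
The first sum is $\lesssim \|u\|_\V^2$ by Lemma~\ref{Lem: Affine} and ($\V$). Lemmas~\ref{Lem: Test functions} and \ref{Lem: Telescoping} provide \eqref{Eq: Carleson}, so the second sum is handled by Carleson's embedding argument. Indeed, let $\mathcal{M}$ be the dyadic maximal function of $|\nabla u|$, extended by zero. For $s > 0$ the maximal cubes among those $Q \in \II$ with $|(\nabla u)_Q|^2 > s$ are disjoint and lie in $\{\mathcal{M}^2 > s\}$. Applying \eqref{Eq: Carleson} to each of them gives
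\begin{align*}
 \sum_{Q \in \II,\, |(\nabla u)_Q|^2 > s} |Q| \tr M_Q \leq N K^2 |\{\mathcal{M}^2 > s\}|.
\end{align*}
Integration in $s$ bounds the second sum by $N K^2 \|\mathcal{M}\|_{\IR^d}^2 \leq 4 N K^2 \|\nabla u\|^2$.
\end{proof}

Propositions~\ref{Prop: Localization}, \ref{Prop: Boundary}, and \ref{Prop: Interior} together prove Theorem~\ref{Thm: Quadratic}, and with it Theorem~\ref{Thm: Main}.

\end{document}
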